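\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf Exact likelihood inference in almost linear time for crossed random effect models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The likelihood of a generalized linear model with crossed random effects is a high-dimensional integral, and in large problems it is routinely replaced by a Laplace, variational or composite criterion. We prove that the likelihood itself is computable in almost linear time. For logistic, Poisson and Gamma regression with $N$ observations and any fixed number of crossed factors, a randomized algorithm with cost $N^{1+o(1)}$ returns the relative likelihood function, an estimate within $o(1)$ of the global maximum of the log-likelihood, and a draw from the joint posterior distribution. The guarantee holds with probability tending to one under the model. The design may be sparse, unbalanced or disconnected: for two-way tables it is enough that a fixed fraction of the rows, and of the columns, contain two observed cells.
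\end{abstract}

\section{Introduction}\label{sec:intro}

Ratings of products by customers, answers of students to test items, and matings between animals all give responses that are classified by several factors, none nested in another. Such data are usually analysed with one random effect for each level of each factor.

Suppose there are $q$ factors, that factor $k$ has $m_k$ levels, and that observation $i$ is made at level $j_k(i)$. Given the random effects, the responses $Y_1,\dots,Y_N$ are independent with densities $g(y\mid\eta_i)$, where
\begin{equation}\label{model}
\eta_i=x_i^\T\beta+U_{1,j_1(i)}+\cdots+U_{q,j_q(i)},\qquad U_{kj}\sim N(0,\sigma_k^2)\ \text{independently}.
\end{equation}
The parameter is $\Psi=(\beta,\tau)\in\mathbb R^{p+q}$, with $\tau_k=\log\sigma_k$. The likelihood $L(\Psi)$ is an integral of dimension $d=m_1+\cdots+m_q$ that in general does not factorize.

In this paper we show that inference based on $L$ needs little more time than reading the data. For logistic, Poisson and Gamma responses, the function $L/\max L$ can be tabulated with vanishing error in time $N\exp\{C(\log N)^{1/2}\}$.

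Earlier scalable methods change the criterion or restrict the design. \citet{xu} combine a composite likelihood with a Gaussian variational approximation for Poisson and Gamma responses on a complete two-way table, and leave the logistic model open. \citet{bellio} give a consistent composite likelihood estimator for the probit model under weak design conditions. Neither estimator is the maximum likelihood estimator. Penalized quasi-likelihood \citep{breslow} and the Laplace approximation have been made scalable by \citet{ghoshb} and \citet{kundig}, but these criteria are biased when the levels are thinly observed \citep{shun,lin}. Linear cost has been proved for backfitting \citep{ghosha}, collapsed Gibbs samplers \citep{prz,psz} and conjugate gradients \citep{pandolfi}, under conditions of balance, connectivity or random sampling on the design. Monte Carlo methods do target the maximum likelihood estimator \citep{mcculloch}, and \citet{jiang13,jiang25} has developed its large-sample theory. We know of no earlier almost linear bound on the cost of computing it in this generality.

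General results on simulation do not give such a bound. For a log-concave density with condition number $\kappa$, the high-accuracy sampler of \citet{chen} uses about $\kappa d^{1/5}$ gradient evaluations. \citet{openai} obtains $d^{o(1)}$ evaluations when $\kappa\le2$, with unrestricted computation between them. \citet{lsv} obtain polylogarithmic dependence on $d$ for regression problems under an incoherence condition. In \eqref{model}, however, $\kappa$ can be as large as the number of observations in the largest level. The same quantity governs the bound of \citet{ascolani} for probit data augmentation. Moreover, estimating a general log-concave integral takes $d^{1-o(1)}$ evaluations even when $\kappa$ is bounded \citep{ge}.

Our approach has three parts. First, we write the model, up to a polynomially small error, as a latent linear mixed model. The resulting Gibbs sampler has the form of those of \citet{albert} and \citet{vono19}, and its contraction argument is related to that of \citet{vono22}. The smoothing bias of the split Gibbs sampler is removed by adding imaginary Gaussian noise, a device used for measurement error by \citet{stefanski}. Second, we solve the mixed model equations by random coordinate descent over the observations. That algorithm and its rate are known \citep{leventhal,shalev}; what matters here is that its cost is nearly linear on every design. Third, we estimate likelihood ratios by path sampling \citep{gelman} in a partially non-centred parametrization \citep{prs}, and search from coarse to fine scales. The search is justified by a global quadratic bound on the log-likelihood. Its proof combines a coupling of conditional distributions with the subset idea of \citet{jiang13} and an orthogonal test statistic in the sense of \citet{neyman}.

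Sections \ref{sec:dec} and \ref{sec:search} describe the algorithm and \S\ref{sec:theory} states the theorems. Complete proofs are in the Supplementary Material that follows the discussion.

\section{Gaussian deconvolution of the likelihood}\label{sec:dec}

Write \eqref{model} as $\eta=X\beta+ZU$ with $U\sim N(0,D)$, and let $z_i^\T$ be the $i$th row of $Z$. The three response densities are:
\begin{itemize}
\item logistic regression: $g(y\mid\eta)=e^{y\eta}/(1+e^\eta)$, $y\in\{0,1\}$;
\item Poisson regression: $g(y\mid\eta)=\exp(y\eta-e^\eta)/y!$;
\item Gamma regression: $g(y\mid\eta)=\alpha^\alpha y^{\alpha-1}\exp(-\alpha\eta-\alpha ye^{-\eta})/\Gamma(\alpha)$, with $\alpha$ known.
\end{itemize}
Let $\phi$, $\phi_s$ and $\phi_D$ be the densities of $N(0,1)$, $N(0,s^2)$ and $N(0,D)$. Then
\[
L(\Psi)=\int\prod_{i=1}^N g(Y_i\mid\eta_i)\,\phi_D(U)\,dU,\qquad \ell=\log L,
\]
and we write $\pi_\Psi$ for the conditional distribution of $U$ given $Y$.

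Fix a range $R\ge1$ and a tolerance $\xi\in(0,1/2)$. Put $J=[-R-1,R+1]$, $t_0=2\{\log(3/\xi)\}^{1/2}$ and $s=c\,e^{-3R}/t_0$, where $c$ is a small constant. With $\iota=\sqrt{-1}$, define
\begin{equation}\label{nu}
\nu_y(\zeta)=1(\zeta\in J)\int_{-t_0}^{t_0}\re g(y\mid\zeta+\iota st)\,\phi(t)\,dt,\qquad
\tilde g(y\mid\eta)=\int\nu_y(\zeta)\phi_s(\zeta-\eta)\,d\zeta
\end{equation}
for $y\le e^{2R}$, and set $\tilde g=0$ for larger $y$. Real and imaginary Gaussian noise cancel, by the mean value property of analytic functions, so $\tilde g$ equals $g$ up to a factor $1\pm\xi$ for $|\eta|\le R$. The function $\nu_y$ is positive and log-concave on $J$. Replacing $g$ by $\tilde g$ defines $\tilde L$, $\tilde\ell$ and $\tilde\pi_\Psi$.

The distribution $\tilde\pi_\Psi$ is stationary for the following Gibbs sampler, which we start at $U=0$.
\begin{enumerate}
\item Given $U$, draw $\zeta_1,\dots,\zeta_N$ independently, with densities proportional to $\nu_{Y_i}(\zeta)\phi_s(\zeta-\eta_i)$.
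\item Draw $U'\sim N(0,D)$ and $\varepsilon\sim N(0,I_N)$. With $b=\zeta-X\beta-ZU'-s\varepsilon$ and $V=s^2I+ZDZ^\T$, set $U=U'+DZ^\T V^{-1}b$.
\end{enumerate}
Step 2 is a standard way of drawing from
\begin{equation}\label{gauss}
N\{s^{-2}P^{-1}Z^\T(\zeta-X\beta),\,P^{-1}\},\qquad P=s^{-2}Z^\T Z+D^{-1};
\end{equation}
see \citet{bhatt}. To approximate $DZ^\T V^{-1}b$ by a vector $u$, start from $a=0\in\mathbb R^N$ and $u=0$, and repeatedly choose $i$ uniformly at random and set
\begin{equation}\label{solver}
\Delta=\frac{b_i-s^2a_i-z_i^\T u}{s^2+z_i^\T Dz_i},\qquad a_i\leftarrow a_i+\Delta,\qquad u\leftarrow u+\Delta Dz_i .
\end{equation}
Each update changes at most $q+1$ numbers. A small Gaussian perturbation is added to the final state of the Gibbs sampler.

\section{Multiscale computation of the likelihood function}\label{sec:search}

The complete-data score can have a conditional variance far larger than the information in the data. We avoid this by moving $U$ together with $\beta$. Let $M=Z^\T Z+I$. Let $B$ be the approximation to $M^{-1}Z^\T X$ obtained by applying \eqref{solver}, with $s=1$ and $D=I$, to the columns of $X$. Define
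\[
\tilde X=X-ZB,\qquad Q=\tilde X^\T\tilde X+B^\T B+I,\qquad \|v\|^2=h^\T Qh+\sum_{k=1}^q m_k\delta_k^2
\]
for $v=(h,\delta)\in\mathbb R^{p+q}$. Draw $U$ from $\tilde\pi_\Psi$, with blocks $U_1,\dots,U_q$, and then draw $\zeta$ by Step 1. The statistic
\begin{equation}\label{score}
S(\Psi,v)=s^{-2}(\zeta-\eta)^\T\tilde Xh+U^\T D^{-1}Bh+\sum_{k=1}^q\delta_k\bigl(|U_k|^2/\sigma_k^2-m_k\bigr)
\end{equation}
is unbiased for the derivative of $\tilde\ell$ in the direction $v$. Using independent draws, we estimate $\tilde\ell(\Psi+v)-\tilde\ell(\Psi)$ by
\begin{equation}\label{path}
\frac1{n_0}\sum_{t=1}^{n_0}S(\Psi+tv/n_0,\,v).
\end{equation}

Let $\Theta$ be the parameter space, let $\Psi^0$ be the true value, and put
\[
\omega=\exp\{(\log N)^{1/2}\}.
\]
Every fixed power of $\omega$ is $N^{o(1)}$. We prove in Proposition \ref{prop} that, for some fixed power $K\ge\omega$ of $\omega$, with probability tending to one,
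\begin{equation}\label{sandwich}
-K-K\|\Psi-\Psi^0\|^2\ \le\ \tilde\ell(\Psi)-\tilde\ell(\Psi^0)\ \le\ K-\|\Psi-\Psi^0\|^2/K\qquad(\Psi\in\Theta).
\end{equation}
Although $\tilde\ell$ need not be concave, \eqref{sandwich} permits a global search. Cubes below are taken in coordinates that are orthonormal for $\|\cdot\|$.
\begin{enumerate}
\item[(a)] Stop if some $Y_i>e^{2R}$. Otherwise choose any centre $\Psi_c\in\Theta$, and a radius $\varrho=CN^{1/2}$ exceeding the diameter of $\Theta$.
\item[(b)] While $\varrho\ge4K$, cut the cube with centre $\Psi_c$ and half-side $\varrho$ into equal cells of diameter at most $\varrho/(10K)$. In each cell that meets $\Theta$ choose a point $\Psi\in\Theta$, and estimate $\tilde\ell(\Psi)-\tilde\ell(\Psi_c)$ by \eqref{path}. Move $\Psi_c$ to the point with the largest estimate, and halve $\varrho$.
\item[(c)] Make the same estimates on the cube of half-side $6K$, with cells whose diameter is a negative power of $\omega$. Let $\hat\ell$ be the resulting step function, and $\hat\Psi$ the chosen point with the largest estimate. Put $\hat\Lambda=\exp(\hat\ell-\max\hat\ell)$ on the cube and $\hat\Lambda=0$ elsewhere.
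\end{enumerate}
We take $R$ to be a multiple of $(\log N)^{1/2}$, $\xi$ a negative power of $N$, and $n_0$ a power of $\omega$. These choices depend only on $N$ and on the constants in the next section.

\section{Theoretical Properties}\label{sec:theory}

Time is counted in real arithmetic. Elementary functions, memory access, and draws from uniform, normal and truncated normal distributions each have unit cost. We use the following assumptions.
\begin{itemize}
\item[(A1)] $X$ has $p$ columns, each row of $Z$ has at most $q$ non-zero entries, and no column of $Z$ is zero. The entries of $X$, $Z$ and $\beta$ are bounded in absolute value by $c_0$, and $D$ is diagonal with entries in $[1/c_0,c_0]$.
\item[(A2)] The responses follow \eqref{model} with parameter $\Psi^0\in\Theta$, where $\Theta$ is a fixed product of non-degenerate compact intervals.
\item[(A3)] For some $\gamma>0$ and each $k$, at least $\gamma m_k$ levels of factor $k$ contain two observations that differ in every other factor.
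\end{itemize}
Constants $c$ and $C$ depend only on $p$, $q$, $c_0$, $\alpha$, $\gamma$, $\Theta$ and the number $A$ in Theorem \ref{thm2}.

Let $w_i=(x_i^\T,z_i^\T)^\T$. We call the data \emph{$R$-regular} if $\max_iY_i\le e^{2R}$ and, in the Gamma model only,
\[
I+\sum_{i:\,Y_i\ge e^{-R}}w_iw_i^\T\succeq e^{-R}\sum_{i=1}^Nw_iw_i^\T .
\]
Binary data are always regular. The first theorem concerns a fixed parameter value. It needs only (A1), so it also covers nested factors, interactions and random slopes.

\begin{theorem}\label{thm1}
Assume {\rm(A1)}, and let $R_0\ge1$ and $0<\epsilon<1/2$. Suppose that the data are $R_0$-regular and that $\max_i|E(\eta_i\mid Y)|\le R_0$. For each of the three regression models, the sampler of \S\ref{sec:dec} returns a vector whose law is within $\epsilon$ in total variation of the law of $U$ given $Y$, in expected time at most
\[
N\exp\bigl[C\{R_0+\log^{1/2}(N/\epsilon)\}\bigr].
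\]
If $Y$ is generated from the model, the two conditions hold for $R_0=C(\log N)^{1/2}$ with probability tending to one.
\end{theorem}

The main result concerns the relative likelihood $\Lambda(\Psi)=L(\Psi)/\max_\Theta L$.

\begin{theorem}\label{thm2}
Assume {\rm(A1)--(A3)} and fix $A\ge1$. For each of the three regression models, the algorithm of \S\ref{sec:search} has expected running time at most $N\exp\{C(\log N)^{1/2}\}$. With probability tending to one as $N\to\infty$, uniformly over the design, the covariates and $\Psi^0$, the following hold.
\begin{enumerate}
\item[\rm(i)] $|\hat\Lambda(\Psi)-\Lambda(\Psi)|\le\omega^{-A}\Lambda(\Psi)+N^{-A}$ for every $\Psi\in\Theta$.
\item[\rm(ii)] $\ell(\hat\Psi)\ge\max_\Theta\ell-\omega^{-A}$.
\item[\rm(iii)] Take any prior density on $\Theta$ that has values in $[1/c_0,c_0]$ and can be evaluated at unit cost. Independent draws, each within $\omega^{-A}$ in total variation of the joint posterior distribution of $(\Psi,U)$, can be made in expected time $N\exp\{C(\log N)^{1/2}\}$ per draw.
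\end{enumerate}
\end{theorem}

\begin{remark}
The error in (ii) is an absolute error in a log-likelihood whose size is typically of order $N$. By (i), any likelihood ratio statistic that is bounded in probability is reproduced from the table up to $o_p(1)$. Such tests, and the profile likelihood intervals obtained from them, therefore have the same limiting behaviour as their exact counterparts.
\end{remark}

\begin{remark}
No relation among $m_1,\dots,m_q$ and $N$ is assumed, and some $m_k$ may stay bounded. The covariates may be collinear or constant within levels. The theorem includes the complete tables of \citet{xu}, designs with heavy-tailed level sizes, and designs with two observations per level. In the last case the conditional distribution of a random effect does not become Gaussian as $N$ grows.
\end{remark}

\section{Discussion}

Composite, variational and Laplace criteria are adopted for crossed random effects because the likelihood is thought to be too expensive. Theorem \ref{thm2} shows that, as far as the exponent of $N$ is concerned, the likelihood costs no more than they do.

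This is a statement about complexity, and we report no numerical experiments. The constant $C$ supplied by the proof is large and grows with $p$ and $q$, so the grid search is not proposed for practical use. The update \eqref{solver} and the score \eqref{score} are simple, and could be used in existing Monte Carlo methods.

Three limitations remain. The factor $\exp\{C(\log N)^{1/2}\}$ comes from the variation of the curvature of $\log g$ over the range of the linear predictors, and we do not know whether it can be replaced by a power of $\log N$. For the probit link that variation is polynomial in $N$, so the proof does not apply. Finally, Theorem \ref{thm2} assumes a correctly specified model with variances bounded away from zero.

\bigskip
\begin{center}{\Large\bf Supplementary Material}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Notation and standard results}

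We write $|x|$ for the Euclidean norm, $|x|_\infty$ for the maximum norm, and $|x|_G^2=x^\T Gx$. In (F1)--(F3), $\pi\propto e^{-H}$ is a distribution on a convex set, with $\nabla^2H\succeq G$ for a fixed positive definite matrix $G$.
\begin{itemize}
\item[(F1)] $\var_\pi\varphi\le E_\pi|\nabla\varphi|^2_{G^{-1}}$ for smooth $\varphi$ \citep{brascamp}.
\item[(F2)] If $\pi'\propto e^{-H'}$ on the same set, there is a coupling of $x\sim\pi$ and $x'\sim\pi'$ with $E|x-x'|_G^2\le E_{\pi'}|\nabla H-\nabla H'|^2_{G^{-1}}$. This combines the logarithmic Sobolev and transportation inequalities \citep{otto}.
\item[(F3)] The $t$-neighbourhood in $|\cdot|_G$ of a set of probability $a$ has probability at least $\Phi\{\Phi^{-1}(a)+t\}$. If $\varphi$ is 1-Lipschitz in this norm, then $\pi(|\varphi-E\varphi|>t)\le2e^{-t^2/2}$ \citep{bakry}.
\item[(F4)] Marginals of log-concave functions are log-concave \citep[Pr\'ekopa's theorem; see][]{brascamp}.
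\item[(F5)] Suppose independent positive semidefinite $n\times n$ matrices have norms at most $a$, and their expectations sum to $I$. Then their sum is $\succeq I/2$ with probability at least $1-ne^{-1/(8a)}$ \citep{tropp}.
\end{itemize}

\section{Properties of the deconvolution}

\begin{lemma}\label{lem1}
Let $y\le e^{2R}$, $f=-\log g(y\mid\cdot)$, $\tilde f=-\log\tilde g(y\mid\cdot)$ and $\lambda=\min_Jf''/2$. Let $\bar\eta$ be the point of $J$ nearest to $\eta$. If the constant in the definition of $s$ is small enough, the following hold.
\begin{enumerate}
\item[\rm(a)] $|\tilde g(y\mid\eta)/g(y\mid\eta)-1|\le\xi$ for $|\eta|\le R$, and $\tilde g(y\mid\eta)\le(1+\xi)g(y\mid\eta)+\xi g(y\mid\bar\eta)$ for all $\eta$.
\item[\rm(b)] On $J$, $\nu_y>0$ and $-(\log\nu_y)''\ge\lambda$. On $\mathbb R$, $\lambda/2\le\tilde f''\le s^{-2}$. Also $\lambda s^2\le1$.
\item[\rm(c)] For every $\eta$, an exact draw from the density proportional to $\nu_y(\zeta)\phi_s(\zeta-\eta)$ takes expected time at most $C$.
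\end{enumerate}
\end{lemma}

\begin{proof}
We suppress $y$. In the three models $f''(\zeta)$ equals $e^\zeta/(1+e^\zeta)^2$, $e^\zeta$ and $\alpha ye^{-\zeta}$. For real $x$ and $|t|\le1$ we have $\re(1+e^{x+\iota t})\ge(1+e^x)/2$. Hence $f$ is analytic on this strip, and for $|x|\le R+3$,
\[
|f'(x+\iota t)|+|f''(x+\iota t)|\le C_R,\qquad |f''(x+\iota t)|+|f'''(x+\iota t)|\le Cf''(x),
\]
where $C_R=Ce^{3R}\ge1$. By the choice of $s$, the number $c_1=C_Rst_0$ is a small constant. For $|t|\le t_0$ and $|x|\le R+3$, put $\Delta(x,t)=f(x+\iota st)-f(x)$. Then $|\Delta|\le c_1$, so $|e^{-\Delta}-1|\le1/2$ and
\begin{equation}\label{pos}
g(x)/2\le\re g(x+\iota st)\le3g(x)/2 .
\end{equation}

(a) Let $G=G_1+\iota G_2$, with $G_1$ and $G_2$ independent standard normal variables. Then
\[
\tilde g(\eta)=E\{\re g(\eta+sG);\ |G_2|\le t_0,\ \eta+sG_1\in J\}.
\]
The law of $G$ is invariant under rotation, so the mean value property gives
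\[
E\{\re g(\eta+sG);\ |G|\le t_0\}=(1-e^{-t_0^2/2})g(\eta).
\]
For $|\eta|\le R+2$, \eqref{pos} shows that the integrand is positive on both events. If $|\eta|\le R$, the first event contains the second, and so $\tilde g\ge(1-\xi)g$. If $|\eta|\le R+2$, the part of the first event outside the second contributes at most
\[
\tfrac32g(\eta)E(e^{C_Rs|G_1|};\ |G|>t_0)\le3g(\eta)e^{-t_0^2/4}=\xi g(\eta),
\]
by the Cauchy--Schwarz inequality and $C_Rs\le1/2$. Thus $\tilde g\le(1+\xi)g$ there. If $|\eta|>R+2$, then $(\zeta-\eta)^2\ge(\zeta-\bar\eta)^2+1$ for $\zeta\in J$. Since $1/s\ge t_0$, this gives $\tilde g(\eta)\le e^{-t_0^2/2}\tilde g(\bar\eta)\le\xi g(\bar\eta)$.

(b) On $J$ write $\nu=g\,a$, where $a(x)=\int_{-t_0}^{t_0}\re e^{-\Delta(x,t)}\phi(t)\,dt\ge1/4$. The first two derivatives of $\Delta$ in $x$ are bounded by $Cst_0f''(x)$. Therefore
\[
|(\log a)''|\le C\{st_0f''+(st_0f'')^2\}\le Cc_1f''\le f''/2,
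\]
which proves the claim about $\nu$. Clearly $\lambda s^2\le C_Rs^2\le1$. If $\zeta$ has the density in (c), then
\begin{equation}\label{tweedie}
\tilde f'(\eta)=s^{-2}(\eta-E\zeta),\qquad \tilde f''(\eta)=s^{-2}-s^{-4}\var\zeta .
\end{equation}
By (F1), $\var\zeta\le(\lambda+s^{-2})^{-1}$, so $\tilde f''\ge\lambda/(1+\lambda s^2)\ge\lambda/2$.

(c) Draw $t$ from $N(0,1)$ truncated to $[-t_0,t_0]$, and $\zeta$ from $N\{\eta-s^2f'(\bar\eta),s^2\}$ truncated to $J$. Accept with probability
\[
\tfrac23\re g(\zeta+\iota st)\big/\bigl[g(\bar\eta)\exp\{-f'(\bar\eta)(\zeta-\bar\eta)\}\bigr].
\]
By \eqref{pos} and $0\le f''\le C_R$, this lies between $\frac13\exp\{-C_R(\zeta-\bar\eta)^2/2\}$ and $1$. An accepted $\zeta$ has the required density. The mode of the proposal is within $s^2C_R\le s$ of $\bar\eta$, and its mean square distance from its mode is at most $s^2$. Hence $E(\zeta-\bar\eta)^2\le4s^2$. By Jensen's inequality the acceptance rate is at least $\frac13\exp(-2C_Rs^2)\ge c$.
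\end{proof}

We write $\tilde f_i$ and $\lambda_i$ for these quantities at $y=Y_i$. In the logistic and Poisson models $\lambda_i\ge ce^{-R}$. In the Gamma model $\lambda_i\ge ce^{-2R}$ whenever $Y_i\ge e^{-R}$. For $R$-regular data it follows that
\begin{equation}\label{curv}
I+\sum_i\lambda_iw_iw_i^\T\succeq ce^{-3R}\Bigl(I+\sum_iw_iw_i^\T\Bigr).
\end{equation}
The density of $\tilde\pi_\Psi$ is proportional to $e^{-H_\Psi}$, where $H_\Psi(U)=\sum_i\tilde f_i(\eta_i)+U^\T D^{-1}U/2$. By Lemma \ref{lem1}(b) and \eqref{curv},
\begin{equation}\label{hess}
ce^{-3R}M\preceq P_-\preceq\nabla^2H_\Psi\preceq P\preceq Cs^{-2}M,\qquad P_-=D^{-1}+\tfrac12\sum_i\lambda_iz_iz_i^\T .
\end{equation}

\section{Proof of Theorem \ref{thm1}}

\begin{lemma}\label{lem2}
Assume {\rm(A1)} and $s\le1$. Let $u^*=DZ^\T V^{-1}b=s^{-2}P^{-1}Z^\T b$. After $T$ updates \eqref{solver},
\[
E|u-u^*|_P^2\le CNs^{-4}|b|^2\exp(-cs^2T/N).
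\]
\end{lemma}

\begin{proof}
We follow \citet{leventhal}. The updates preserve $u=DZ^\T a$. Put $x=a-V^{-1}b$. Updating coordinate $i$ lowers $|x|_V^2$ by $(Vx)_i^2/V_{ii}$. Since $V_{ii}\le C$ and $V\succeq s^2I$, the mean decrease is at least $|Vx|^2/(CN)\ge s^2|x|_V^2/(CN)$. Initially $|x|_V^2\le s^{-2}|b|^2$. Finally, $ZDZ^\T$ commutes with $V$ and has trace at most $CN$, so
\[
|u-u^*|_P^2=s^{-2}x^\T ZDZ^\T Vx\le CNs^{-2}|x|_V^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem3}
Assume {\rm(A1)} and let the data be $R$-regular. A draw within $\epsilon$ of $\tilde\pi_\Psi$ in total variation takes expected time at most $Ne^{CR}[\log\{N/(\xi\epsilon)\}]^C$.
\end{lemma}

\begin{proof}
First consider exact Gibbs steps from two states with difference $x$. By Lemma \ref{lem1}(b) and (F2), the two draws of $\zeta_i$ can be coupled with mean square difference at most
\[
(z_i^\T x)^2/(1+\lambda_is^2)^2\le(1-\lambda_is^2/2)(z_i^\T x)^2 .
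\]
Use the same Gaussian noise in \eqref{gauss} for both chains. The new difference is $x'=s^{-2}P^{-1}Z^\T(\zeta-\zeta')$. Since $ZP^{-1}Z^\T\preceq s^2I$,
\[
E|x'|_P^2\le s^{-2}E|\zeta-\zeta'|^2\le\sum_i(s^{-2}-\lambda_i/2)(z_i^\T x)^2=|x|_P^2-|x|_{P_-}^2\le(1-1/\kappa)|x|_P^2,
\]
where $\kappa=Ce^{3R}s^{-2}$ by \eqref{hess}. Thus an exact step multiplies the quadratic Wasserstein distance for $|\cdot|_P$ by at most $1-1/(2\kappa)$.

Because $\zeta\in J^N$ and $d\le qN$, \eqref{gauss} gives
\begin{equation}\label{second}
E_{\tilde\pi_\Psi}|U|_P^2\le CNR^2s^{-2}.
\end{equation}
This bounds the initial distance. Also $E|b|^2\le CNR^2$ in Step 2, whatever the current state. By Lemma \ref{lem2}, $CNs^{-2}\log\{NR/(s\epsilon_1)\}$ updates make the root mean square error of that step at most $\epsilon_1$. After $C\kappa\log\{NR/(s\epsilon_1)\}$ inexact Gibbs steps, the Wasserstein distance to $\tilde\pi_\Psi$ is at most $3\kappa\epsilon_1$.

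Now add $N(0,\epsilon_2^2I)$ noise. The result is within $C\kappa\epsilon_1/\epsilon_2$ in total variation of $\tilde\pi_\Psi$ convolved with the same noise. By \eqref{hess} and $E\nabla H_\Psi=0$, the Kullback--Leibler divergence between $\tilde\pi_\Psi$ and its translate by $x$ is at most $|x|_P^2/2$. By Pinsker's inequality the convolution is therefore within $\epsilon_2(\operatorname{tr}P)^{1/2}/2$ of $\tilde\pi_\Psi$. Take $\epsilon_2=\epsilon(\operatorname{tr}P)^{-1/2}$ and $\epsilon_1=c\epsilon\epsilon_2/\kappa$, and use Lemma \ref{lem1}(c) for the cost of Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\epsilon'=c\epsilon$ with $c$ small, $\xi=\epsilon'/N$, and $R=R_0+1+C\log^{1/2}(N/\epsilon')$. Both $\pi_\Psi$ and $\tilde\pi_\Psi$ satisfy (F3) with $G=D^{-1}$, and each $\eta_i$ is $C$-Lipschitz in that norm. A union bound gives $\pi_\Psi(|\eta|_\infty>R-1)\le\epsilon'$.

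Put $\Pi(t)=\tilde\pi_\Psi(|\eta|_\infty\le t)$. On $\{|\eta|_\infty\le R\}$, the ratio of the two unnormalized densities lies between $(1-\xi)^N$ and $(1+\xi)^N$. This and (F3) give
\[
c\min\{\Pi(R-1),1-\Pi(R-1)\}\le\Pi(R)-\Pi(R-1)\le C\epsilon'\,\Pi(R-1).
\]
Here $\Pi(R-1)>0$, so for small $\epsilon'$ the minimum is $1-\Pi(R-1)$, and this is at most $C\epsilon'$. Hence $\pi_\Psi$ and $\tilde\pi_\Psi$ are within $C\epsilon'$ in total variation. Lemma \ref{lem3} now gives the first assertion.

Suppose that $Y$ follows the model. Each $\eta_i$ has Gaussian tails, and by Jensen's inequality so does $E(\eta_i\mid Y)$. With probability tending to one, all of these are bounded by $R_0=C(\log N)^{1/2}$. Given $|\eta_i|\le R_0$, the event $Y_i>e^{2R_0}$ has probability at most $C\exp(-ce^{R_0})=o(1/N)$.

In the Gamma model, the indicators $1(Y_i\ge e^{\eta_i})$ are independent with a common mean $c_\alpha>0$. Consider the matrices $1(Y_i\ge e^{\eta_i})w_iw_i^\T$ together with $k_0=\lceil\log^2N\rceil$ copies of $I$. Multiply each on both sides by the inverse square root of their expected sum. Their norms are then at most $C/k_0$, so by (F5), with probability tending to one,
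\[
k_0I+\sum_i1(Y_i\ge e^{\eta_i})w_iw_i^\T\succeq\frac{c_\alpha}2\sum_iw_iw_i^\T .
\]
Since $e^{\eta_i}\ge e^{-R_0}$ and $c_\alpha/(2k_0)\ge e^{-R_0}$ for large $N$, the data are $R_0$-regular.
\end{proof}

\section{Local behaviour of the likelihood}

From now on (A1)--(A3) hold and $N$ is large. We write $a\lesssim b$ for $a\le\omega^Cb$. \emph{With high probability} means with probability tending to one, uniformly as in Theorem \ref{thm2}.

Let $\Theta^+$ be $\Theta$ with each interval extended by one at both ends. After increasing $c_0$, (A1) holds throughout $\Theta^+$. Take $\xi=N^{-A-4-5(p+q)}$. Take $R=C(\log N)^{1/2}$ at least as large as the $R_0$ in the last part of Theorem \ref{thm1}, and so large that $\pr_\Psi(|\eta|_\infty>R)\le\xi$ on $\Theta^+$. Then $e^R\lesssim1$ and $1/s\lesssim1$.

By Lemma \ref{lem2}, $CN\log N$ updates give $|(B-M^{-1}Z^\T X)h|_M\le|h|$ for all $h$, with high probability. The matrix $B$ is independent of the data, and we condition on it. Completing the square shows that
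\begin{equation}\label{Q}
h^\T Qh\le\min_u(|Xh+Zu|^2+|u|^2)+2|h|^2 .
\end{equation}
In particular $|v|\le\|v\|\le CN^{1/2}|v|$. Throughout, $r=\|\Psi-\Psi^0\|$.

By Lemma \ref{lem1}(a), $\tilde g\le(1+2\xi)g^\circ$, where $g^\circ(\cdot\mid\eta)$ is a probability density within $\xi$ of $g(\cdot\mid\eta)$ in total variation, for every $\eta$. Let $p_\Psi$, $\tilde p_\Psi$ and $p^\circ_\Psi$ be the joint densities of $(Y,U)$ built from $g$, $\tilde g$ and $g^\circ$. Then $\tilde p_\Psi\le2p^\circ_\Psi$. For any function $\varphi\ge0$ and any $a>0$, Markov's inequality gives
\begin{equation}\label{markov}
\pr\{\varphi(Y)>aL(\Psi^0)\}\le a^{-1}\int\varphi(y)\,dy,
\end{equation}
where the integral is a sum for discrete responses. In particular, for any set $\mathcal E$ of values of $(Y,U)$,
\begin{equation}\label{transfer}
\pr\{\tilde L(\Psi)\tilde\pi_\Psi(\mathcal E)>aL(\Psi^0)\}\le2a^{-1}\pr^\circ_\Psi(\mathcal E).
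\end{equation}
Let $\mathcal N$ be a Euclidean $N^{-5}$-net of $\Theta^+$ with at most $CN^{5(p+q)}$ points.

\begin{lemma}\label{lem4}
With high probability the data are $R$-regular, $\ell$ and $\tilde\ell$ are $N^3$-Lipschitz on $\Theta^+$ in the Euclidean norm, and
\begin{equation}\label{close}
|\tilde L(\Psi)-L(\Psi)|\le N^{-1}L(\Psi)+N^{-A-1}L(\Psi^0)\qquad(\Psi\in\Theta^+).
\end{equation}
Moreover $E_{\tilde\pi_{\Psi^0}}|U_k|^2\le\omega m_k$ for each $k$.
\end{lemma}

\begin{proof}
Regularity was proved above. For regular data, \eqref{tweedie}, \eqref{second} and differentiation under the integral give $|\nabla\tilde\ell|\lesssim N^{3/2}$.

For $\ell$, write $-\log g(Y_i\mid\eta)=\varphi_i(\eta)+a_i\eta+\text{constant}$, where $\varphi_i$ is $\log(1+e^\eta)$, $e^\eta$ or $\alpha Y_ie^{-\eta}$. Then $|\varphi_i'|\le\varphi_i$ and $|a_i|+\varphi_i(x_i^\T\beta)\lesssim1$. The negative log density $H$ of $\pi_\Psi$ satisfies
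\[
\sum_i\varphi_i(\eta_i)+c|U|^2-\omega^CN^2\le H(U)-H(0)\le U^\T\nabla H(U),
\]
the second inequality by convexity. The right side has mean $d$ under $\pi_\Psi$, by integration by parts. Thus $E\sum_i\varphi_i(\eta_i)+E|U|^2\lesssim N^2$, and so $|\nabla\ell|\lesssim N^2$.

Splitting according to whether $|\eta|_\infty\le R$, we have
\begin{equation}\label{l1}
\int_{\max y_i\le e^{2R}}\int|\tilde p_\Psi-p_\Psi|\,dU\,dy\le2N\xi+3\xi .
\end{equation}
By \eqref{markov} and a union bound, $|\tilde L-L|\le N^{-A-2}L(\Psi^0)$ on $\mathcal N$ with high probability. Moving to the nearest point of $\mathcal N$ changes $\ell$ and $\tilde\ell$ by at most $N^{-2}$, which gives \eqref{close}. In particular $\tilde L(\Psi^0)/L(\Psi^0)\in[1/2,2]$. The last claim follows from \eqref{markov} with $\varphi(y)=\int|U_k|^2\tilde p_{\Psi^0}\,dU$, whose integral is at most $Cm_k$.
\end{proof}

\begin{lemma}\label{lem5}
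On the event in Lemma \ref{lem4}, for each $\Psi\in\Theta^+$ there is a coupling of $U\sim\tilde\pi_\Psi$ and $U^0\sim\tilde\pi_{\Psi^0}$ such that, with $\eta=X\beta+ZU$ and $\eta^0=X\beta^0+ZU^0$,
\[
E(|U-U^0|^2+|\eta-\eta^0|^2)\lesssim r^2 .
\]
\end{lemma}

\begin{proof}
Let $(h,\delta)=\Psi-\Psi^0$. The density of $U+Bh$ at $u$ is proportional to $\exp\{-H_\Psi(u-Bh)\}$. With $\tilde f'$ acting on each coordinate, $\nabla H_\Psi(u-Bh)-\nabla H_{\Psi^0}(u)$ equals
\[
Z^\T\{\tilde f'(X\beta^0+Zu+\tilde Xh)-\tilde f'(X\beta^0+Zu)\}-D^{-1}Bh+\{D^{-1}-(D^0)^{-1}\}u .
\]
We have $ZM^{-1}Z^\T\preceq I$, $M^{-1}\preceq I$ and $0\le\tilde f_i''\lesssim1$. So the squared $M^{-1}$-norm of this vector is $\lesssim h^\T Qh+\sum_k\delta_k^2|u_k|^2$, whose mean under $\tilde\pi_{\Psi^0}$ is $\lesssim r^2$. By \eqref{hess} and (F2), there is a coupling with $E|U+Bh-U^0|_M^2\lesssim r^2$. The claim follows, because $\eta-\eta^0=\tilde Xh+Z(U+Bh-U^0)$ and $|\tilde Xh|^2+|Bh|^2\le r^2$.
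\end{proof}

\begin{lemma}\label{lem6}
With high probability the following hold for all $\Psi\in\Theta^+$ and all $v=(h,\delta)$.
\begin{enumerate}
\item[\rm(a)] Given $Y$, $ES(\Psi,v)=\partial_v\tilde\ell(\Psi)$ and $\var S(\Psi,v)+|\partial_v^2\tilde\ell(\Psi)|\lesssim\|v\|^2+|\delta|^2r^2$.
\item[\rm(b)] $|\tilde\ell(\Psi)-\tilde\ell(\Psi^0)|\lesssim1+r^2$.
\item[\rm(c)] If $\Psi\in\Theta$, then $|\partial_v\tilde\ell(\Psi)|\lesssim(1+r^2)\|v\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Substitute $U=u-tBh$ in the integral for $\tilde L(\Psi+tv)$. Up to a constant factor it becomes $\int e^{-H_t(u)}du$, where
\[
H_t(u)=\sum_i\tilde f_i\{(X\beta+Zu+t\tilde Xh)_i\}+\sum_k\Bigl\{\tfrac12e^{-2(\tau_k+t\delta_k)}|u_k-t(Bh)_k|^2+m_k(\tau_k+t\delta_k)\Bigr\}.
\]
Let dots denote derivatives at $t=0$. Then $\partial_v\tilde\ell=-E\dot H$ and $\partial_v^2\tilde\ell=\var\dot H-E\ddot H$. By \eqref{tweedie}, $E(S\mid U)=-\dot H(U)$ and $\var(S\mid U)\le s^{-2}|\tilde Xh|^2$. Further,
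\begin{align*}
\nabla\dot H&=Z^\T\operatorname{diag}(\tilde f_i'')\tilde Xh-D^{-1}Bh-(2\delta_ku_k/\sigma_k^2)_{k\le q},\\
\ddot H&=\sum_i\tilde f_i''\,(\tilde Xh)_i^2+\sum_k\sigma_k^{-2}\{|(Bh)_k|^2+4\delta_ku_k^\T(Bh)_k+2\delta_k^2|u_k|^2\}.
\end{align*}
Thus $|\nabla\dot H|^2_{M^{-1}}+|\ddot H|\lesssim h^\T Qh+\sum_k\delta_k^2|u_k|^2$. Lemmas \ref{lem4} and \ref{lem5} give $E|U_k|^2\lesssim m_k+r^2$. Now apply (F1) and \eqref{hess}.

(b) For $v=\Psi-\Psi^0$ we have $|\delta|\le C$, so (a) and Taylor's theorem give
\[
|\tilde\ell(\Psi^0+v)-\tilde\ell(\Psi^0)-\partial_v\tilde\ell(\Psi^0)|\lesssim\|v\|^2 .
\]
Let $v$ run through a $\|\cdot\|$-orthonormal basis and its negatives. Then $\Psi^0+v\in\Theta^+$, and \eqref{markov} gives $\tilde L(\Psi^0+v)\le\omega L(\Psi^0)$ at these $2(p+q)$ points with high probability. The display then bounds $\partial_v\tilde\ell(\Psi^0)$ above by $\omega^C$ for each such $v$. Hence $|\partial_v\tilde\ell(\Psi^0)|\lesssim\|v\|$ for all $v$, and (b) follows.

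(c) For $\|v\|=1$, apply Taylor's theorem between $\Psi$ and $\Psi+v\in\Theta^+$, and use (a) and (b).
\end{proof}

\section{Quadratic decay of the likelihood}

A wrong variance component will be detected from pairs of observations that share a level. Conditioning on a small set of the other effects makes these pairs independent. We call those effects \emph{frozen}.

\begin{lemma}\label{lem7}
Let $\Gamma_0\ge4q^2/\gamma$, $\Gamma_{u+1}=\Gamma_u^{10}$ and $\Gamma_*=\Gamma_{3q^2}$. Suppose $0<r^2\le\Gamma_0\max_km_k\delta_k^2$. Then there are a factor $k$, a number $\Gamma\in[\Gamma_0,\Gamma_*]$, $n$ pairs of observations, and a set $\mathcal F$ of frozen effects of the other factors, such that:
\begin{enumerate}
\item[\rm(a)] each pair lies in one level of factor $k$, different pairs lie in different levels, and each unfrozen effect of another factor enters at most one of the $2n$ observations;
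\item[\rm(b)] if $|\delta_l|>|\delta_k|$, all effects of factor $l$ are frozen;
\item[\rm(c)] $r^2\le\Gamma^3n\delta_k^2$ and $|\mathcal F|\le n/\Gamma^7$.
\end{enumerate}
As $r$ and $\delta$ vary, at most $C$ different selections of pairs and frozen effects are used.
\end{lemma}

\begin{proof}
Start with $u=0$ and with $k$ maximizing $m_k\delta_k^2$, so that $r^2\le\Gamma_um_k\delta_k^2$. If some $l$ has $|\delta_l|>|\delta_k|$ and $m_l>m_k/\Gamma_{u+2q}$, replace $(k,u)$ by $(l,u+2q+1)$. This preserves the inequality and can happen at most $q-1$ times. At the end, $m_l\le m_k/\Gamma_{u+2q}$ whenever $|\delta_l|>|\delta_k|$.

By (A3), fix in advance one pair differing in every other factor in each of at least $\gamma m_k$ levels of factor $k$. The \emph{load} of an effect of another factor is the number of these observations that it enters. A pair involves $2q-2$ such effects. So one of the $2q-1$ intervals $(\Gamma_j,\Gamma_{j+1}]$, $u\le j\le u+2q-2$, contains none of their loads. Some $j$ serves for at least $\gamma m_k/(2q)$ pairs. Keep those pairs and put $\Gamma=\Gamma_j$.

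Freeze all effects with load above $\Gamma^{10}$, and all effects required by (b). Then $|\mathcal F|\le3qm_k/\Gamma^{10}$. In the kept pairs, unfrozen effects of the other factors have load at most $\Gamma$. Each pair therefore shares such an effect with at most $2q\Gamma-1$ others. A greedy choice gives $n\ge\gamma m_k/(4q^2\Gamma)\ge m_k/\Gamma^2$ pairs satisfying (a), and (c) follows. The selection depends on $r$ and $\delta$ only through $k$, $u$ and the set of factors in (b).
\end{proof}

Put $Y_i^*=1(Y_i\ge1)$ and $F(\eta)=\pr(Y_i\ge1\mid\eta_i=\eta)$. Then $F$ is a distribution function. In the three models its density is proportional to $e^\eta/(1+e^\eta)^2$, $\exp(\eta-e^\eta)$ and $\exp(-\alpha\eta-\alpha e^{-\eta})$. Each density is positive and log-concave, with bounded derivatives of all orders. Let $F_v$ be the convolution of $F$ with $N(0,v)$.

Consider one selected pair, with members labelled $1$ and $2$. Let $o_1$ be $x_1^\T\beta$ plus the frozen effects entering the first member. Let $v_1$ be the sum of $\sigma_l^2$ over the factors $l\ne k$ whose effect on that member is unfrozen. Define $o_2$ and $v_2$ in the same way. With $a_i(x)=F_{v_i}(o_i+\sigma_kx)$ and $G\sim N(0,1)$, the moments given the frozen effects are
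\[
\mu=E(Y_1^*,Y_2^*)^\T=\{Ea_1(G),Ea_2(G)\}^\T,\qquad E(Y_1^*Y_2^*)=E\{a_1(G)a_2(G)\}.
\]
For each $\tau$, the map $(o_1,o_2)\mapsto\mu$ is a diffeomorphism onto $(0,1)^2$. We may therefore write $E(Y_1^*Y_2^*)=\mathcal C_\tau(\mu)$, a smooth function of $(\tau,\mu)$. It depends on the pair only through $k$ and the two sets of unfrozen factors. There are finitely many possibilities, and we suppress them in the notation.

\begin{lemma}\label{lem8}
Let $\mathcal K\subset(0,1)^2$ be compact, $\Psi\in\Theta^+$ and $\delta=\tau-\tau^0$. Suppose $|\delta_l|\le|\delta_k|$ for every factor $l$ contributing to $v_1$ or $v_2$. Then, for a constant $c_{\mathcal K}>0$,
\[
\operatorname{sign}(\delta_k)\{\mathcal C_\tau(\mu)-\mathcal C_{\tau^0}(\mu)\}\ge c_{\mathcal K}|\delta_k|\qquad(\mu\in\mathcal K).
\]
\end{lemma}

\begin{proof}
By compactness and integration along the segment from $\tau^0$ to $\tau$, it is enough to show that $\mathcal C_\tau(\mu)$ has a strictly positive derivative in every direction with $\delta_k=1$ and $|\delta_l|\le1$. Let a dot denote this derivative, with $\mu$ held fixed. Then $\dot\sigma_k=\sigma_k$ and $|\dot v_1|\le2v_1$. With $w=o_1+\sigma_kx$, the heat equation gives
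\[
\dot a_1(x)=F'_{v_1}(w)\{\dot o_1+w-o_1+\tfrac12\dot v_1(\log F'_{v_1})'(w)\}.
\]
If $v_1>0$, then $-1/v_1<(\log F_{v_1}')''\le0$. The upper bound is (F4), and the lower bound follows from the same variance formula as in \eqref{tweedie}. If $v_1=0$, then $\dot v_1=0$. In both cases the expression in braces is strictly increasing in $w$.

Since $E\dot a_1(G)=0$, the function $\dot a_1$ changes sign exactly once, from negative to positive, at some $x_0$. As $a_2$ is strictly increasing,
\[
E\{\dot a_1(G)a_2(G)\}=E[\dot a_1(G)\{a_2(G)-a_2(x_0)\}]>0 .
\]
The same holds with the members interchanged. The sum of the two terms is $\dot{\mathcal C}$.
\end{proof}

\begin{proposition}\label{prop}
For some fixed power $K\ge\omega$ of $\omega$, \eqref{sandwich} holds with high probability.
\end{proposition}

\begin{proof}
We work on the events of Lemmas \ref{lem4} and \ref{lem6}. The lower bound is Lemma \ref{lem6}(b). By the Lipschitz bound in Lemma \ref{lem4}, it is enough to prove the upper bound for $\Psi\in\mathcal N$. Write $(h,\delta)=\Psi-\Psi^0$ and $\rho^2=\sum_km_k\delta_k^2$.

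\smallskip\noindent\emph{Step 1: the regression coefficients.}
Regard $H_\Psi(U)$ as a function of $(\beta,U)$. By \eqref{curv} and \eqref{Q}, its second derivative in any direction $(h,u)$ is at least $h^\T Qh/K_0-|h|^2$, where $K_0$ is a power of $\omega$. By (F4), the function
\[
\varphi(t)=\tilde\ell(\beta^0+th,\tau)-\tilde\ell(\Psi^0)+\tfrac12t^2(h^\T Qh/K_0-|h|^2)
\]
is concave. Suppose $r\ge2(1+\rho)$, so that $h^\T Qh\ge r^2/2$, and put $t_1=(1+\rho)/r$. Lemma \ref{lem6}(b) gives $|\varphi(0)|+|\varphi(t_1)|\lesssim(1+\rho)^2$. By concavity,
\[
\varphi(1)\le\varphi(0)+\{\varphi(t_1)-\varphi(0)\}/t_1\lesssim(1+\rho)r .
\]
Hence $\tilde\ell(\Psi)-\tilde\ell(\Psi^0)\le\omega^C(1+\rho)r-r^2/(4K_0)$. For some power $K_1$ of $\omega$, this is at most $-r^2/(8K_0)$ whenever $r\ge K_1(1+\rho)$.

Choose a power $\Gamma_0\ge\max(\omega,4qK_1^2)$ of $\omega$ so large that each coupling in Lemma \ref{lem5} satisfies
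\begin{equation}\label{near}
|U-U^0|+|\eta-\eta^0|\le\Gamma_0r
\end{equation}
with probability at least $0.9$. If $r\le\Gamma_*^6$, the required bound follows from Lemma \ref{lem6}(b). It remains to treat $\Gamma_*^6<r<K_1(1+\rho)$. Here $r\le2K_1\rho$, so Lemma \ref{lem7} applies. Put
\[
t=r^2/\Gamma_*^{10},\qquad\vartheta=n^{1/2}/\Gamma^3 .
\]
From $\Gamma_*^{12}<r^2\le C\Gamma^3n$ we obtain
\begin{equation}\label{sizes}
\omega^2\le t\le\vartheta^2,\qquad n\ge\Gamma^8,\qquad|\mathcal F|+p+q\le2\vartheta^2/\Gamma .
\end{equation}

\smallskip\noindent\emph{Step 2: a test statistic.}
Fix $T\ge1$. Constants $c_T$ and $C_T$ may depend on $T$. Let $\chi:(0,1)^2\to[0,1]$ be smooth with compact support, and equal to one at every $\mu$ arising from offsets in $[-T,T]$ and parameters in $\Theta^+$.

For pair $j$, let $Y^*_{(j)}\in\{0,1\}^2$ contain its two indicators, and let $W_j\in\{0,1\}^3$ contain these and their product. For $W=(W^1,W^2,W^3)^\T$ define
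\[
\psi(\mu,W)=\chi(\mu)\bigl[W^3-\mathcal C_{\tau^0}(\mu)-\nabla\mathcal C_{\tau^0}(\mu)^\T\{(W^1,W^2)^\T-\mu\}\bigr]=\psi_0(\mu)+\psi_1(\mu)^\T W .
\]
The functions $\chi$ and $\psi_1$ are bounded by $C_T$ and are $C_T$-Lipschitz.

Let $\mu=(\mu_1,\dots,\mu_n)$ now denote the means of all the pairs. It is a function of $\Psi$ and of the frozen coordinates of $U$. Put $\bar W_j=\{\mu_j^\T,\mathcal C_\tau(\mu_j)\}^\T$. Let $\mathcal M$ be the set of all vectors $\mu$ that arise from a parameter in $\Theta^+$ and frozen effects in $[-N,N]$. Let $\mathcal E$ be the set of $(Y,U)$ for which
\begin{equation}\label{E1}
\Bigl|\sum_j\psi_1(\mu_j)^\T(W_j-\bar W_j)\Bigr|\le C_T(nt)^{1/2}
\end{equation}
and, for all $\mu'\in\mathcal M$,
\begin{equation}\label{E2}
\Bigl|\sum_j(\mu_j'-\mu_j)^\T(Y^*_{(j)}-\mu_j)\Bigr|+\Bigl|\sum_j\{\psi_1(\mu_j')-\psi_1(\mu_j)\}^\T(W_j-\bar W_j)\Bigr|\le C_T(|\mu'-\mu|+1)\vartheta .
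\end{equation}

Under $\pr_\Psi^\circ$ and given the frozen effects, the $W_j$ are independent by Lemma \ref{lem7}(a), and their means are within $C\xi$ of $\bar W_j$. For fixed coefficients $a=(a_j)$ and $x\ge1$, Hoeffding's inequality therefore gives $|\sum_ja_j^\T(W_j-\bar W_j)|\le C|a|x$, except with probability $2e^{-x^2}$. For \eqref{E1} take $x=t^{1/2}$.

For \eqref{E2}, a grid of mesh $1/N$ in the parameter and the frozen effects approximates $\mathcal M$ within $C/N$ in the maximum norm. The logarithm of its size is at most $C(|\mathcal F|+p+q)\log N\le\vartheta^2$, by \eqref{sizes}. Passing to this grid changes the sums by at most $C_T$. Taking $x=2^{1/2}\vartheta$ and a union bound, we obtain $\pr_\Psi^\circ(\mathcal E^c)\le6e^{-t}$.

Define $\mu^0$, $\bar W^0_j$ and $\mathcal E^0$ in the same way from $(\Psi^0,U^0)$, keeping the same pairs, frozen set, $t$ and $\psi$. Then $\pr^\circ_{\Psi^0}\{(\mathcal E^0)^c\}\le6e^{-t}$.

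\smallskip\noindent\emph{Step 3: two sets of effects for the same data.}
Apply \eqref{transfer} with $a=e^{-t/2}$ to $\mathcal E^c$ and to $(\mathcal E^0)^c$, and take a union bound over $\mathcal N$. Since $t\ge\omega^2$, with high probability every remaining $\Psi$ satisfies
\[
\tilde L(\Psi)\tilde\pi_\Psi(\mathcal E^c)\le e^{-t/2}L(\Psi^0),\qquad\tilde\pi_{\Psi^0}\{(\mathcal E^0)^c\}\le0.1 .
\]
Let $\mathcal G$ be the event that, under $(\Psi^0,U^0)$, at least half the pairs have both offsets in $[-T,T]$. The offsets have bounded second moments, so $\pr^\circ_{\Psi^0}(\mathcal G^c)\le C/T^2$. There are at most $C$ selections. By \eqref{transfer}, $\tilde\pi_{\Psi^0}(\mathcal G^c)\le0.1$ for all of them, except with probability $C/T^2$. Also $\tilde\pi_{\Psi^0}(|U^0|>N/2)\le0.1$, by Lemma \ref{lem4}.

Fix data for which all these bounds hold, and suppose that
\begin{equation}\label{false}
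\tilde L(\Psi)>10e^{-t/2}L(\Psi^0).
\end{equation}
Then $\tilde\pi_\Psi(\mathcal E^c)\le0.1$. With probability at least $1/2$, the coupling of Lemma \ref{lem5} therefore gives $(U,U^0)$ for which $\mathcal E$, $\mathcal E^0$, $\mathcal G$, \eqref{near} and $|U^0|\le N/2$ all hold. Fix such a value. Since $\Gamma_0r\le N/2$, both $\mu$ and $\mu^0$ belong to $\mathcal M$.

\smallskip\noindent\emph{Step 4: a contradiction.}
Let $\Delta=|\mu-\mu^0|$. Each offset is a linear predictor minus its unfrozen effects, and each unfrozen effect enters at most two selected observations. By \eqref{near}, the two vectors of offsets differ in norm by at most $C\Gamma_0r$. By Lemma \ref{lem7}(b), changing $\tau^0$ to $\tau$ with the offsets fixed moves $\mu$ by at most $Cn^{1/2}|\delta_k|\le Cr$. Hence
\begin{equation}\label{D1}
\Delta+1\le C\Gamma r .
\end{equation}
Using \eqref{E2} in both $\mathcal E^0$ and $\mathcal E$, we also have
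\begin{equation}\label{D2}
\Delta^2=\sum_j(\mu_j-\mu_j^0)^\T(Y^*_{(j)}-\mu_j^0)+\sum_j(\mu_j^0-\mu_j)^\T(Y^*_{(j)}-\mu_j)\le C_T(\Delta+1)\vartheta .
\end{equation}
Thus $\Delta\le C_T\vartheta$. Together with $\mathcal G$ this gives $\sum_j\chi(\mu_j)\ge n/2-C_Tn^{1/2}\Delta\ge n/4$.

We now bound $\Sigma=\sum_j\psi(\mu_j,W_j)$ in two ways. First,
\[
\psi(\mu_j,\bar W_j)=\chi(\mu_j)\{\mathcal C_\tau(\mu_j)-\mathcal C_{\tau^0}(\mu_j)\},
\]
so Lemma \ref{lem8} and \eqref{E1} give $|\Sigma|\ge c_Tn|\delta_k|-C_T(nt)^{1/2}$. Second,
\[
\Sigma=\sum_j\psi(\mu_j,\bar W_j^0)+\sum_j\{\psi_1(\mu_j)-\psi_1(\mu_j^0)\}^\T(W_j-\bar W_j^0)+\sum_j\psi_1(\mu_j^0)^\T(W_j-\bar W_j^0).
\]
The term $\psi(\mu_j,\bar W_j^0)$ is $\chi(\mu_j)$ times the remainder in the linear expansion of $\mathcal C_{\tau^0}$ about $\mu_j$. Its absolute value is at most $C_T|\mu_j-\mu_j^0|^2$. This follows from Taylor's theorem when $\mu_j^0$ is close to $\mu_j$, and from boundedness otherwise. With $\mathcal E^0$ and \eqref{D2}, we obtain $|\Sigma|\le C_T\{(\Delta+1)\vartheta+(nt)^{1/2}\}$.

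Combining the two bounds with \eqref{D1} and Lemma \ref{lem7}(c) yields
\[
rn^{1/2}\Gamma^{-3/2}\le n|\delta_k|\le C_T\{\Gamma r\vartheta+(nt)^{1/2}\}\le C_Trn^{1/2}\Gamma^{-2}.
\]
This is impossible for large $N$, because $\Gamma\ge\omega\to\infty$. Hence \eqref{false} fails, and
\[
\tilde\ell(\Psi)-\tilde\ell(\Psi^0)\le\log20-r^2/(2\Gamma_*^{10}).
\]
The resulting $K$ does not depend on $T$, and the exceptional probability is at most $C/T^2+o(1)$ for every fixed $T$. Letting $T\to\infty$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\emph{Cost and Monte Carlo error.} There are at most $C\log N$ stages, and the number of cells in each is at most a power of $\omega$ that does not depend on $n_0$. By Lemma \ref{lem3}, a draw with total variation error $1/N$ costs at most $N\omega^C$. The numbers of iterations are fixed in advance and Lemma \ref{lem1}(c) is uniform in $\eta$, so this cost bound holds for all data that pass step (a). Since $n_0$ is a power of $\omega$, the total cost is $N\omega^C$.

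Now fix data for which Lemmas \ref{lem4} and \ref{lem6} and Proposition \ref{prop} apply. There are at most $\omega^C$ draws, so they can be coupled to exact draws except with probability $\omega^C/N$. Suppose both ends of a segment lie in $\Theta$, within $C\varrho$ of $\Psi^0$, where $\varrho\ge1$. By Lemma \ref{lem6}(a), the estimate \eqref{path} has bias $\lesssim\varrho^2/n_0$ and variance $\lesssim\varrho^2/n_0$. Let $K'$ be any given power of $\omega$, and take $n_0$ to be a large enough power of $\omega$. Applying Chebyshev's inequality conditionally on the earlier stages, we find that with high probability all such estimates have error at most $\varrho^2/K'$. We take $K'\ge100K$.

\emph{The search.} We show by induction that $\|\Psi_c-\Psi^0\|\le\varrho$. This holds initially. If it holds at a stage with $\varrho\ge4K$, then \eqref{sandwich} shows that the point chosen in the cell containing $\Psi^0$ has
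\[
\tilde\ell(\Psi)-\tilde\ell(\Psi^0)\ge-K-\varrho^2/(100K).
\]
The point with the largest estimate therefore has $\tilde\ell(\Psi)-\tilde\ell(\Psi^0)\ge-K-3\varrho^2/(100K)$. By the upper bound in \eqref{sandwich}, it satisfies
\[
\|\Psi-\Psi^0\|^2\le2K^2+3\varrho^2/100\le\varrho^2/4 .
\]
This completes the induction, and the final centre is within $4K$ of $\Psi^0$.

\emph{Parts {\rm(i)} and {\rm(ii)}.} Outside the final cube $\|\Psi-\Psi^0\|\ge2K$, so $\tilde L(\Psi)\le e^{-3K}\tilde L(\Psi^0)$. By \eqref{close}, $\Lambda\le N^{-A}$ there. The maximum of $\tilde L$ over $\Theta$ is attained inside the cube.

On the intersection of the cube with $\Theta$, Lemma \ref{lem6}(c) shows that $\tilde\ell$ is $\omega^C$-Lipschitz for $\|\cdot\|$. With small enough cells and large enough $K'$, we therefore have
\[
|\hat\ell(\Psi)-\{\tilde\ell(\Psi)-\tilde\ell(\Psi_c)\}|\le\omega^{-A-1}
\]
throughout that set. Thus $\hat\Lambda=\{1+O(\omega^{-A-1})\}\tilde L/\max_\Theta\tilde L$ there. By \eqref{close}, uniformly on $\Theta$,
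\[
\tilde L/\max_\Theta\tilde L=\{1+O(N^{-1})\}\Lambda+O(N^{-A-1}).
\]
This proves (i). Evaluating the last two relations at $\hat\Psi$, where $\hat\Lambda=1$, proves (ii).

\emph{Part {\rm(iii)}.} Run the algorithm with $A'=A+3(p+q)+1$ in place of $A$. The Lipschitz bound in Lemma \ref{lem4} gives $\int_\Theta\Lambda\ge cN^{-3(p+q)}$. By (i), the density proportional to the prior times $\hat\Lambda$ is then within $C\omega^{-A-1}$ in total variation of the posterior of $\Psi$.

Each cell meets $\Theta$ in a polytope of fixed dimension with a bounded number of faces. Its volume, and a uniform draw from it, take bounded time. So we can draw $\Psi$ from the density proportional to $\hat\Lambda$ in time $\omega^C$, and include the prior by rejection. We then draw $U$ from $\tilde\pi_\Psi$, with error $1/N$, by Lemma \ref{lem3}.

It remains to compare $\tilde\pi_\Psi$ with $\pi_\Psi$. Their total variation distance is at most $L(\Psi)^{-1}\int|\tilde p_\Psi-p_\Psi|\,dU$. By \eqref{l1} and \eqref{markov}, with high probability
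\[
\int_\Theta\int|\tilde p_\Psi-p_\Psi|\,dU\,d\Psi\le N^{-A'}L(\Psi^0).
\]
The posterior mean of that distance is therefore at most $CN^{3(p+q)-A'}\le CN^{-A-1}$. Adding the three errors proves (iii). \qed

\end{document}
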